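\documentclass{amsart}
\usepackage{amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\RR}{\mathbf R}
\newcommand{\sS}{\mathbf S}
\newcommand{\BB}{\mathbf B}
\newcommand{\ee}{\mathbf e}
\newcommand{\nn}{\mathbf n}
\newcommand{\MM}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\XX}{\mathcal X}
\newcommand{\Ct}{\widetilde{\mathbf C^*}}
\newcommand{\eps}{\epsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\area}{\operatorname{area}}

\newtheorem{THEOREM}{Theorem}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Genus-$g$ helicoids by a count in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53A10; Secondary: 49Q05, 53C42}

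\begin{abstract}
Hoffman, Traizet and White proved that $\RR^3$ contains properly embedded minimal surfaces of every genus with a single, helicoidal end. They obtained them as limits of examples in $\sS^2\times\RR$. We give a much shorter proof that never leaves $\RR^3$. We count, mod $2$, only those symmetric minimal surfaces with a given boundary whose handles lie within a fixed distance of the origin. A flux argument shows that this count is unchanged when the boundary is deformed.
\end{abstract}

\maketitle

The plane and the helicoid are the only simply connected, properly embedded minimal surfaces in $\RR^3$ \cite{MR}. A nonflat, properly embedded minimal surface with finite genus $g$ and one end is still asymptotic to a helicoid (\cite[corollary~1.3]{BB}, \cite{MP}), and is known as a genus-$g$ helicoid. Hoffman, Karcher and Wei \cite{HKW} found the first surface of genus one with a helicoidal end. Embedded examples of genus one were constructed by Weber, Hoffman and Wolf \cite{WHW} and by Hoffman and White \cite{HW1}; a recent preprint \cite{JLXY} shows that the two are similar. In higher genus, the only existence proof we know of is that of Hoffman, Traizet and White \cite{HTW}. Our purpose is to give a simpler proof of their theorem.

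\begin{THEOREM}\label{main}
Genus-$g$ helicoids exist for all $g$. Specifically, for each $g\ge1$ there is a complete, properly embedded minimal surface in $\RR^3$ with genus $g$ and one end that meets the standard helicoid exactly along the $x$- and $z$-axes.
\end{THEOREM}

The proof in \cite{HTW} takes about a hundred pages. A mod $2$ count produces surfaces of genus $2g$ in $\sS^2\times\RR$. The sphere is then enlarged, and a case analysis of the catenoidal necks that form shows that $g$ of the handles survive in the limit.

Here the flux argument comes before the count. We consider compact surfaces in $\RR^3$, with a very large boundary and with a bounded number of handles lined up along the $y$-axis. We show that the outermost handle can never be at a certain large distance $L$ from the origin. The surfaces whose handles all lie within distance $L$ can therefore be counted by themselves. Their number turns out to be odd, and none of their handles can be lost when the boundary goes to infinity.

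Two further devices shorten the argument. First, the count requires opening a crossing in the boundary curve. In the quotient of $\RR^3$ by the half-turn about the $y$-axis this is a regular perturbation, so no bridge theorem is needed. Second, we never examine an individual neck. Green's formula and the isoperimetric inequality, applied to a whole cluster of handles, give all the flux information we use.

Much of the framework is borrowed. The notion of a $Y$-surface, and the recursion obtained by opening a crossing in two ways, come from \cite{HW2} and \cite{HTW}, which build on the degree theory of \cite{Wdeg}. Our figure-eight boundaries and sliding catenoids are adapted from \cite{HW1}, and varying the amount of twist is an idea of \cite{WHW}. Balancing forces in a harmonic limit is Traizet's method \cite{T1,T2}. The logarithmic normalization, the type of barrier and the limiting force in part~II are those of \cite{HTW}. Degrees of open-and-closed families of surfaces are used, for a different problem, in \cite{HMW}.

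No result of \cite{HTW} is assumed, and its theorems about $\sS^2\times\RR$ are not reproved. The general theorems that we quote are stated in the appendix. The deepest is the one-sided curvature estimate of Colding and Minicozzi, which the construction in \cite{HTW} does not need.

There are two parts. Part~I carries out the count and proves theorem~\ref{main}, assuming two a priori estimates. Part~II proves those estimates, using nothing from part~I except section~\ref{prelim}.

\section*{\bf Part I: Counting Surfaces in $\RR^3$}

Section~\ref{prelim} describes the boundary curves and the surfaces they bound. Section~\ref{statements} states the estimates and reduces the count to three propositions, which are proved in sections~\ref{compactness}--\ref{ends}. Section~\ref{limit} lets the boundary go to infinity.

\section{Preliminaries}\label{prelim}

\subsection*{Coordinates}
Let $X$, $Y$, $Z$ be the coordinate axes and $O$ the origin. Let $\rho$ and $\rho_Z$ be the half-turns about $Y$ and $Z$. We measure angles from the positive $y$-axis:
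\[
\zeta:=y-ix=re^{i\theta}.
\]
Thus $\rho$ changes the signs of $\theta$ and $z$. We regard $(r,\theta)$ as a point of $\Ct$, the universal cover of the punctured plane with its flat metric. Let
\[
F=y\cos z-x\sin z=r\cos(z-\theta).
\]
The standard helicoid is $H=\{F=0\}$, and we put $H^+=\{F>0\}$. The half-turn $\rho$ preserves $H^+$, while the half-turn about $Z$ or about a horizontal line in $H$ exchanges the two sides of $H$.

We also write $\xi=x+iz$ and $\omega=\xi^2$. Then $(\omega,y)$ are coordinates on $\RR^3/\rho$, in which $X\cup Z$ becomes the straight line $\{\operatorname{Im}\omega=0,\ y=0\}$.

We will twice use the following fact (compare \cite{Hi}): a quadratic polynomial whose Hessian has eigenvalues $2,2,-2$ is subharmonic on every minimal surface.

\subsection*{Contours}
Fix a smooth convex domain $\Omega_1$ in the $xy$-plane, symmetric about $Y$, obtained from the half-disk $\{y>0,\ r<1\}$ by rounding each corner within distance $1/10$ of that corner. Let $R\ge1000$ and $\Omega=R\,\Omega_1$. There are two kinds of \emph{contours of radius $R$}.

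For the first kind, let $h\ge\pi/2$. Take the boundary of the sector $\{r<R,\ -\pi/2<\theta<h\}$ in $\Ct$ and round its two outer corners as in $\Omega$. Lift this curve to the sheet $z=\theta+\pi/2$ of $H$. The lift leaves $O$ along the positive $x$-axis and returns to $Z$ at height $h+\pi/2$. Close it with a segment of $Z$, and round the corner at the top of that segment by a convex arc, of fixed shape and of length less than $1$, in the vertical half-plane $\{\theta=h\}$. This loop and its image under $\rho$ form a figure eight in $\overline{H^+}$, which we call a \emph{crossed contour}. It coincides with $X\cup Z$ near $O$ and is smoothly embedded elsewhere.

Let $\Gamma_0$ be the crossed contour with $h=\pi/2$. It lies in the cylinder $\partial\Omega\times[-\pi,\pi]$. Apart from the roundings, its portion in the plane $\{y=0\}$ consists of segments of $X$, of $Z$, of $\{x\le0,\ z=\pi\}$ and of $\{x\ge0,\ z=-\pi\}$. The \emph{smooth contours} $\Gamma_t$, $0<|t|\le1$, are smoothly embedded, $\rho$-invariant curves in the same cylinder. They avoid $Y$, depend smoothly on $t$, and are chosen as follows.
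\begin{enumerate}[(1)]
\item For small $|t|$, the curve $\Gamma_t/\rho$ is the image of $\Gamma_0/\rho$ under
\begin{equation}\label{Psi}
\Psi_t(\omega,y)=(\omega+it\chi(\omega,y),\,y),
\end{equation}
where $\chi$ is a cutoff function with small support that equals $1$ near $O$. Near $O$, then, $\Gamma_t$ is the hyperbola $\{2xz=t,\ y=0\}$.
\item For $t<0$, the portion of $\Gamma_t$ in $\{y=0\}$ consists of two hairpins that open in opposite directions. As $t$ decreases to $-1$ we pull them apart, changing nothing in $\{r\ge40\}$, until they lie in $\{|x|>30\}$.
\item For $t>0$, the curve $\Gamma_t$ has an upper and a lower component. As $t$ increases, we first tilt the vertical part of the upper one, within $\{r<40\}$, so that it becomes the graph of a function $\gamma\ge0$ on $\partial\Omega$ with $\gamma>0$ where $x\le0$. We then pass through the graphs of $\lambda\gamma+(1-\lambda)\pi/2$, with $\lambda$ going from $1$ to $0$. Thus $\Gamma_1=\partial\Omega\times\{\pm\pi/2\}$.
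\end{enumerate}
Put $h=\pi/2$ for smooth contours, and put $\lambda=1$ except in the last stage of (3). Then every contour meets $\{r\ge40\}$ in two arcs $A$ and $\rho A$, where $A$ lies on the surface $z=\lambda\theta+\pi/2$. The arc $A$ goes out along $\theta=-\pi/2$, travels around the circle $r=R$, and comes back along $\theta=h$.

Finally, to have room for perturbations, we allow the portion $\{|\theta|<1/2\}$ of $A$ to be lowered by a smooth, compactly supported function $\beta(\theta)$ with $0\le\beta<1$, and $\rho A$ to be raised accordingly. The resulting curves are also called contours, and we keep the notation $\Gamma_t$ for them.

\begin{remark}\label{noloop}
Let $\Pi$ be $H$ or a vertical plane. No closed loop of a contour $\Gamma$ lies in $\Pi$, so $\Pi\setminus\Gamma$ is connected and unbounded. By unique continuation, a bounded minimal surface that is properly embedded in $\RR^3\setminus\Gamma$ contains no open subset of $\Pi$.
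\end{remark}

\subsection*{$Y$-surfaces}
\begin{definition}
A \emph{$Y$-surface} is a compact, embedded, $\rho$-invariant minimal surface $S$, bounded by a contour and smooth up to the boundary except at $O$, such that the interior of $S$ is transverse to $Y$ and $S/\rho$ is a disk. If the contour is crossed, we also require that $S\subset\overline{H^+}$ and that $S\cup\rho_ZS$ be a smoothly embedded surface near $O$. The interior points of $S$ on $Y$ are its \emph{marked points}.
\end{definition}

If there are $n$ marked points, then the interior of $S$ is a double cover of a disk with $n$ branch points, and has Euler characteristic $2-n$. By the strong maximum principle and remark~\ref{noloop}, the interior lies in $H^+$ if the contour is crossed and in $\Omega\times(-\pi,\pi)$ if it is smooth. On $S\setminus Z$ we use the branch of $\theta$ with $|z-\theta|\le\pi/2$ in the first case and $|\theta|\le\pi/2$ in the second. This defines a projection from $S\setminus Z$ to $\Ct$. The marked points have $y>0$ and $\theta=0$.

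\begin{lemma}\label{confine}
\begin{enumerate}[\upshape(1)]
\item On every $Y$-surface, $|\theta|\le h$ and $|z-\lambda\theta|\le3\pi/2$.
\item Every compact minimal surface bounded by $\Gamma_0$ lies in $\overline{H^+}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), only the bound $\theta\le h$ for crossed contours needs proof. Since $z\le h+\pi/2$, we have $\theta<h+\pi$ in the interior. The linear function $r\sin(\theta-h)$ is therefore positive on the part of the interior where $\theta>h$. It vanishes on the frontier of that part, which must then be empty.

In (2), the surface lies in $\{y\ge0\}$. There, let $\theta_\delta\in(-\pi/2,\pi/2)$ be the angle about the vertical line through $(\delta,-\delta^2,0)$, measured like $\theta$. On $\Gamma_0$ we have $z-\theta_\delta\le\pi/2+o(1)$ as $\delta\downarrow0$. Indeed, $z\le0$ where $y=0$ and $x>0$; $\theta_\delta\ge\pi/2-\delta$ where $y=0$ and $x\le0$; and $\theta_\delta\to\theta$ uniformly on the rest of $\Gamma_0$. The level sets of $z-\theta_\delta$ are minimal, so the same bound holds on the surface. Hence $z-\theta\le\pi/2$, and symmetrically $z-\theta\ge-\pi/2$.
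\end{proof}

\begin{lemma}\label{link}
Let $S$ be a $Y$-surface whose marked points lie in $\{y<R/4\}$. Let $S'\subset S$ be a compact subsurface such that $\partial S'$ agrees with $\partial S$ near the half-plane $\{x=0,\ y\ge R/4\}$.
\begin{enumerate}[\upshape(1)]
\item $S'$ meets the segment $I=\{x=0,\ y=R/4,\ 0\le z\le\pi\}$, at a point with $\theta=0$.
\item If $S'\subset\{|z|<4\}$, then $\partial S'$ meets $\{|x|\le30,\ y\le R/2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The curve $\partial S'$ crosses the rectangle $\{x=0,\ R/4\le y\le2R,\ 0\le z\le\pi\}$ exactly once, so $S'$ meets the boundary of the rectangle. The bottom side contains no marked point. The far side is outside the convex hull of $\partial S$. The top side is disjoint from $H^+$ and from $\Omega\times(-\pi,\pi)$. This leaves $I$, where our branch of $\theta$ vanishes.

For (2), consider the catenoids $\{x^2+(y-c)^2=\cosh^2z,\ |z|\le4\}$ with $c\le R/4$. They lie in $\{|x|\le30,\ y\le R/2\}$, they cover $I$, and they miss $S'$ when $c$ is very negative. If they all missed $\partial S'$, then by the maximum principle they would all miss $S'$, contrary to (1).
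\end{proof}

\section{The Main Theorems}\label{statements}

The two estimates proved in part~II are the following. Given a $Y$-surface, let $d:\Ct\to\RR$ be the smaller of $r$ and the distance to the set of marked points.

\begin{THEOREM}\label{sheets}
There are absolute constants $C_0$ and $C$ with the following property. Let $S$ be a $Y$-surface with $R\ge8C_0$ whose marked points lie in $\{y\le R/8\}$, and let $U=\{d\ge C_0,\ r\le R/4\}$. Then the part of $S$ over $U$ consists of the graph of a function $f$ on $U\cap\{-\pi/2\le\theta\le h\}$ and the image of that graph under $\rho$. Furthermore, $f=\lambda\theta+\pi/2$ on the rays $\theta=-\pi/2$ and $\theta=h$, and
\begin{equation}\label{decay}
d\,|Df|+d^2|D^2f|\le C.
\end{equation}
\end{THEOREM}

\begin{THEOREM}\label{gap}
Given $g$, every sufficiently large $L$ has the following property. If $S$ is a $Y$-surface with $R\ge L^2$ and with at most $g$ marked points, then its outermost marked point is not $(0,L,0)$.
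\end{THEOREM}

For the rest of part~I, fix $g$ and a large $L$ as in theorem~\ref{gap}, and let $R\ge L^2$. For a contour $\Gamma$, let $\MM(\Gamma)$ be the set of $Y$-surfaces bounded by $\Gamma$ that have at most $g$ marked points, all in $\{y\le L\}$. By theorem~\ref{gap}, those points lie in $\{y<L\}$, so the last condition is both open and closed.

A $Y$-surface is \emph{nondegenerate} if it has no nonzero, $\rho$-invariant Jacobi field that vanishes on its boundary. A contour $\Gamma$ is \emph{regular} if every surface in $\MM(\Gamma)$ is nondegenerate. We will see that $\MM(\Gamma)$ is then finite. Let $N_n(\Gamma)$ be the number, mod $2$, of its members that have exactly $n$ marked points.

\begin{THEOREM}\label{count}
If $\Gamma$ is a regular crossed contour, then $N_n(\Gamma)=1$ for $0\le n\le g$.
\end{THEOREM}

This follows from three propositions, in which $R$ is fixed.

\begin{proposition}\label{invariance}
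Every contour can be made regular by an arbitrarily small change of $\beta$. If two regular contours are joined by a smooth path of contours, all crossed or all smooth, then they have the same numbers $N_n$.
\end{proposition}

\begin{proposition}\label{crossing}
If $\Gamma_0$ is regular and $t>0$ is small, then $\Gamma_t$ and $\Gamma_{-t}$ (with the same $\beta$) are regular, and
\[
N_n(\Gamma_t)+N_n(\Gamma_{-t})=N_n(\Gamma_0)+N_{n-1}(\Gamma_0)\qquad(0\le n\le g).
\]
\end{proposition}

\begin{proposition}\label{extremes}
Let $\beta=0$. Then $\MM(\Gamma_{-1})$ is empty, and $\MM(\Gamma_1)$ consists of one surface, which is nondegenerate and has no marked points.
\end{proposition}

\begin{proof}[Proof of theorem~\ref{count}]
Choose $\beta$ so that $\Gamma_0$ is regular. By the three propositions, $N_n(\Gamma_0)+N_{n-1}(\Gamma_0)$ is $1$ for $n=0$ and is $0$ for $1\le n\le g$. Since $N_{-1}=0$, we get $N_n(\Gamma_0)=1$ for $0\le n\le g$. Every crossed contour is joined to $\Gamma_0$ by varying $h$ and $\beta$.
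\end{proof}

\section{Limits of $Y$-surfaces of fixed radius}\label{compactness}

The argument in this section is standard; compare \cite[theorem~3]{W87} and \cite[\S2]{HW2}.

\begin{lemma}\label{compact}
Let $S_i\in\MM(\Gamma^i)$, where the $\Gamma^i$ are contours of radius $R$ whose parameters ($h$ or $t$, and $\beta$) converge smoothly to those of a contour $\Gamma$. Then a subsequence converges to an embedded minimal surface $S$ with boundary $\Gamma$. Away from the crossing of $\Gamma$, if there is one, the convergence is smooth up to the boundary and has multiplicity one.

If $\Gamma$ and the $\Gamma^i$ are all smooth or all crossed, then $S\in\MM(\Gamma)$. If they are all crossed, then $S_i\cup\rho_ZS_i$ converges smoothly near $O$.
\end{lemma}

\begin{proof}
The areas are bounded by the isoperimetric inequality, and the total curvatures by the Gauss--Bonnet theorem. By theorems~\ref{A-interior} and~\ref{A-boundary}, a subsequence converges to a limit $S$ smoothly, possibly with several sheets, away from a finite set $E$. Moreover, $S\setminus\Gamma$ is smooth and properly embedded in $\RR^3\setminus\Gamma$.

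Near each $p\in\Gamma$, the set $S$ lies on one side of a surface $\Pi$ through $p$ that is either $H$ or a vertical plane. For smooth contours and along the circle $r=R$, this is the convex hull property. Along the rounded corners in $\{\theta=\pm h\}$ it is lemma~\ref{confine}, and elsewhere we take $\Pi=H$. By the strong maximum principle and remark~\ref{noloop},
\begin{equation}\label{nodisk}
\text{no minimal disk in $S$ has a point of $\Gamma$ in its interior.}
\end{equation}
Hence there is only one sheet near each point of $\Gamma\setminus E$. Every component of $S\setminus\Gamma$ accumulates at such a point, since otherwise its closure would be a closed minimal surface by theorem~\ref{A-removal}. So the multiplicity is one, and the convergence is smooth away from $E\cap\Gamma$.

Let $p\in E\cap\Gamma$, $p\ne O$. Since $S$ has finite total curvature, its dilates about $p$ converge subsequentially, smoothly away from $p$, to a cone consisting of one half-plane and possibly some planes. Thus small spheres about $p$ meet $S$ transversally, in one arc and possibly some circles. A circle would bound a punctured disk in $S$. That disk would extend across $p$ by theorem~\ref{A-removal}, contrary to \eqref{nodisk}. So $S$ has density $1/2$ at $p$, and the convergence is smooth near $p$ by theorem~\ref{A-boundary}.

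If the contours are crossed, then the surfaces $S_i\cup\rho_ZS_i$ are smoothly embedded in the unit ball, with bounded area and genus, and they converge there with multiplicity one. By theorem~\ref{A-interior} they converge smoothly. Finally, smooth equivariant convergence preserves the conditions that define $\MM$.
\end{proof}

\section{Deforming the contour}

\subsection*{The equation near $O$}
Let $S$ be a $Y$-surface with a crossed contour. Near $O$, the surface $S\cup\rho_ZS$ is a graph $y=v(\xi)$, with $v$ even. The surface $S$ is the part of that graph over $D_0$, where
\[
D_t=\{|\xi|\le\delta,\ \kappa(2xz-t)\ge0\},
\]
$\delta$ is small, and $\kappa=\pm1$ is a sign determined by $S$. In the coordinate $\omega$, the domain $D_t/\rho$ is the part of a disk on one side of the line $\operatorname{Im}\omega=t$, and the minimal surface equation becomes
\begin{equation}\label{mse}
\Div_\omega\frac{D_\omega v}{\sqrt{1+4|\omega|\,|D_\omega v|^2}}=0.
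\end{equation}
Thus the corners disappear, and varying $t$ only translates a straight boundary.

\begin{remark}\label{sobolev}
Let $v$ be a smooth, even solution on $D_t$ that vanishes where $2xz=t$, and suppose that
\begin{equation}\label{C2}
|D_\xi v|\le C|\xi|,\qquad|D^2_\xi v|\le C.
\end{equation}
Then $|\Delta_\xi v|\le|D_\xi v|^2|D_\xi^2v|\le C^3|\xi|^2$, so $\Delta_\omega v=\Delta_\xi v/(4|\xi|^2)$ is bounded. Hence, as a function of $\omega$, $v$ is bounded in $W^{2,q}$ near $O$ for every $q<\infty$, uniformly for small $t$. In the same way, an even solution of the linearized equation with zero boundary values is in $W^{2,q}$. Conversely, a $W^{2,4}$ solution of \eqref{mse} or of its linearization, with zero boundary values, is $C^1$ in $\xi$ and is therefore smooth. (When $t=0$, reflect across the axes.)
\end{remark}

\subsection*{Nearby surfaces}
Let $S\in\MM(\Gamma)$. Choose a $\rho$-equivariant vector field $V$ transverse to $S$, with $V=\ee_2$ near $O$ if $\Gamma$ is crossed. Let $\XX$ be the space of $\rho$-invariant $W^{2,4}$ functions on $S$ that vanish on $\Gamma$, and let $\XX'$ be the space of $\rho$-invariant $L^4$ functions. Near the corners at $O$, both spaces are defined using the coordinate $\omega$.

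A smooth, finite-dimensional family of nearby contours of the same kind can be written as $\Psi_\tau(\Gamma)$, where the $\Psi_\tau$ are equivariant diffeomorphisms that equal the identity near $O$, and $\Psi_0$ is the identity. For small $\phi\in\XX$, let $\HH(\tau,\phi)\in\XX'$ be the mean curvature of
\begin{equation}\label{chart}
\Psi_\tau\{p+\phi(p)V(p):p\in S\},
\end{equation}
multiplied by a positive weight so that near a crossing it is the left side of \eqref{mse}. The map $\HH$ is smooth. Its derivative $D_\phi\HH(0,0)$ is an elliptic operator with continuous leading coefficients and bounded lower-order coefficients, on a surface with smooth boundary. It is therefore Fredholm of index $0$ \cite[chapter~9]{GT}. By remark~\ref{sobolev}, its kernel corresponds to the invariant Jacobi fields that vanish on $\Gamma$.

The zeros of $\HH$ near $(0,0)$ describe exactly the members of $\MM(\Psi_\tau\Gamma)$ near $S$. In one direction, surfaces that converge to $S$ as in the last assertion of lemma~\ref{compact} have the form \eqref{chart}, with $\phi$ tending to $0$ smoothly away from $O$ and bounded in $W^{2,5}$. So $\phi\to0$ in $\XX$.

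In the other direction, a small zero of $\HH$ gives an embedded minimal surface with the same topology as $S$, and with marked points in $\{y<L\}$. If $\Gamma$ is crossed, we must check that $F\ge0$ on this surface. We know that $F\ge0$ on its boundary. On $S$, the function $F$ is positive in the interior, and by the Hopf lemma it has positive inward derivative at those points of $\Gamma\setminus\{O\}$ where it vanishes. This settles the matter away from $O$. Near $O$, the minimal graphs $y=v$ and $y=x\tan z$ meet only along two curves, so their difference vanishes to exactly second order. Thus $v-x\tan z$ is $xz$ times a nonvanishing smooth function, and this condition is also open.

In particular, if $\Gamma$ is regular, then by lemma~\ref{compact} and the implicit function theorem $\MM(\Gamma)$ is finite, and nearby contours of the same kind are regular and have the same numbers $N_n$.

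\begin{proof}[Proof of proposition~\ref{invariance}]
Let $S\in\MM(\Gamma)$ have unit normal $\nu$ and conormal $\eta$. By Green's formula and the index count, the range of $D_\phi\HH$ is the annihilator of the invariant Jacobi fields $\psi\nu$ that vanish on $\Gamma$. If $\beta$ is varied in the direction $\dot\beta$, then the resulting variation of $\HH$ pairs with $\psi$ to give
\[
\pm2\int_A\dot\beta\,(\ee_3\cdot\nu)\,\partial_\eta\psi.
\]
By the Hopf lemma, $S$ is transverse to the cylinder $r=R$, so $\ee_3\cdot\nu\ne0$ on $A\cap\{|\theta|<1/2\}$. If the integral vanishes for all $\dot\beta\ge0$, then $\psi$ has zero Cauchy data on an arc. Since $S/\rho$ is connected, it follows that $\psi=0$. Hence finitely many directions $\beta_1,\dots,\beta_k\ge0$ suffice to make the derivative of $\HH$ surjective.

Now take a path of contours, and add $\sum a_j\beta_j$ to $\beta$ along it, where $a\in(0,\eps)^k$. By lemma~\ref{compact}, the $\beta_j$ and $\eps$ can be chosen so that surjectivity holds at every surface in $\MM$ of every one of these contours. For each $n$, the surfaces with $n$ marked points, together with their parameters, then form a $(k+1)$-manifold with boundary. The projection to $a$ is proper. By Sard's theorem, for almost every small $a$ its fiber is a compact $1$-manifold whose boundary consists of the surfaces at the two ends of the path. So the two ends have the same $N_n$. The same argument applied to a single contour shows that it becomes regular for almost every small $a$.
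\end{proof}

\section{Opening the crossing}

\begin{proof}[Proof of proposition~\ref{crossing}]
Let $S\in\MM(\Gamma_0)$. Define $\HH(t,\phi)$ as before, now using the maps $\Psi_t$ of \eqref{Psi}. We may shrink the support of $\chi$ in the $y$-direction, without changing $\Gamma_t$, so that it contains no marked point of $S$. Near $O$, the only effect of $t$ is to replace $|\omega|$ in \eqref{mse} by $|\omega+it|$, which varies continuously with $t$ in the algebra $W^{1,4}$. So $\HH$ and $D_\phi\HH$ are continuous in $(t,\phi)$. By the implicit function theorem, for small $|t|$ there is a unique small zero $\phi_t$, and $D_\phi\HH(t,\phi_t)$ is invertible.

By remark~\ref{sobolev}, this zero gives a nondegenerate $Y$-surface $S(t)$ bounded by $\Gamma_t$. Near $O$ it is a graph over $D_t$, and for $t\ne0$ the domain $D_t$ contains $\xi=0$ exactly when $\kappa t<0$. So if $S$ has $m$ marked points, then one of $S(t)$ and $S(-t)$ has $m$ marked points and the other has $m+1$. All of them lie in $\{y<L\}$.

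The proposition follows once we know that, for small $t\ne0$, every member of $\MM(\Gamma_t)$ is one of the $S(t)$. That is the next lemma.
\end{proof}

\begin{lemma}
Suppose that $\Gamma_0$ is regular, that $0\ne t_i\to0$, and that $S_i\in\MM(\Gamma_{t_i})$. Then, along a subsequence, $S_i=S(t_i)$ for some $S\in\MM(\Gamma_0)$.
\end{lemma}

\begin{proof}
Let $S$ be the limit given by lemma~\ref{compact}. It lies in $\overline{H^+}$ by lemma~\ref{confine}, and its interior lies in $\{y>0\}$. By Schwarz reflection and theorem~\ref{A-removal}, $S\cup\rho_ZS$ is smoothly embedded near $O$. There it is a graph that meets $\{y=0\}$ only along $X\cup Z$, so it has the form $y=xz\,\psi(\xi)$ with $\psi(0)\ne0$. Let $\kappa$ be the sign of $\psi(0)$. Choose $\delta$ so small that this describes $S$ in the box $K=\{|\xi|\le\delta,\ |y|\le\delta\}$, and that $2\delta|\psi|\le1$ there.

Write $t=t_i$ and $\Sigma=S_i\cap K$, with $i$ large. The boundary of $\Sigma$ consists of $\Gamma_t\cap K$ and two arcs in $\{|\xi|=\delta\}$, and it projects bijectively onto $\partial D_t$. The polynomial
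\[
P_t=y^2+\delta y-\kappa(2xz-t)
\]
is subharmonic on $\Sigma$ and vanishes on $\Gamma_t\cap K$. On the two limit arcs, $P_0\le-|xz|$. So $P_0$ is negative inside those arcs and has nonzero derivative at their endpoints. By smooth convergence, $P_t\le0$ on $\partial\Sigma$. Therefore
\begin{equation}\label{squeeze}
0<\delta y\le\kappa(2xz-t)\quad\text{in the interior of }\Sigma.
\end{equation}
In particular, the interior of $\Sigma$ projects into the interior of $D_t$.

It follows that $\Sigma$ projects injectively. Otherwise there would be a largest $a>0$ for which $\Sigma$ meets $\Sigma+a\ee_2$. All points of contact would be interior points of both surfaces, which the maximum principle forbids. Also, no interior tangent plane contains $\ee_2$. For such a plane would meet $\Sigma$ in at least two crossing curves, and then some line parallel to $Y$ would meet $\Sigma$ twice. Thus $\Sigma$ is the graph of an even function $v_i$ on $D_t$. Its gradient is uniformly bounded on $\partial D_t$, by \eqref{squeeze} and smooth convergence, and hence on $D_t$ by the maximum principle.

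Given $\xi\in D_t$ with $|\xi|\le\delta/2$, let $s=\max(|\xi|,|t|^{1/2})$. On the disk of radius $s/10$ about $\xi$, we have $|v_i|\le Cs^2$ by \eqref{squeeze}. After dilation by $1/s$, the part of the hyperbola in that disk is uniformly smooth. The interior and boundary estimates for solutions with bounded gradient \cite[chapters~6 and~13]{GT} now give $|Dv_i(\xi)|\le Cs$ and $|D^2v_i(\xi)|\le C$. If $|\xi|<|t|^{1/2}$, then $D_t$ contains the segment from $0$ to $\xi$, and $Dv_i(0)=0$ by evenness. So \eqref{C2} holds in all cases, with $C$ independent of $i$.

Since $S/\rho$ and $S_i/\rho$ are both half-disks in $K$ and are smoothly close elsewhere, $S\in\MM(\Gamma_0)$. Moreover, $S_i$ has the form \eqref{chart} with $\tau=t_i$. The functions $\phi$ tend to $0$ smoothly away from $O$, and they are bounded in $W^{2,5}$ by remark~\ref{sobolev}. Hence they tend to $0$ in $\XX$, and $S_i=S(t_i)$ by uniqueness.
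\end{proof}

\section{The contours $\Gamma_{-1}$ and $\Gamma_1$}\label{ends}

\begin{proof}[Proof of proposition~\ref{extremes}]
The contour $\Gamma_{-1}$ lies in $\{|z|\le\pi\}$ and misses $\{|x|\le30,\ y\le R/2\}$. By lemma~\ref{link}(2) with $S'=S$, the set $\MM(\Gamma_{-1})$ is empty.

Let $S\in\MM(\Gamma_1)$ have $n$ marked points. Since $\Gamma_1$ has two components, $n$ is even. If $n=0$, then $S$ consists of two disks with planar boundaries. So $S=\overline\Omega\times\{\pm\pi/2\}$, which is indeed a nondegenerate member of $\MM(\Gamma_1)$.

Suppose $n\ge2$. Then $S$ is connected, so its interior lies in $\{|x|<R,\ |z|<\pi/2\}$. Choose $\mu>0$ so that $\partial\Omega_1$ has no tangent parallel to $Y$ in $\{y\le2\mu\}$. As $L$ is large, $\mu R\ge L$. Theorem~\ref{A-schoen} applies with $c=\mu R$ and with $W$ a smooth convex domain whose boundary contains the segments $\{|x|\le R,\ z=\pm\pi/2\}$. It shows that $S\cap\{y\le\mu R\}$ meets $Y$ at most once, a contradiction.
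\end{proof}

\section{The proof of theorem~\ref{main}}\label{limit}

Choose regular crossed contours with $R_i\to\infty$ and $h_i\to\infty$. By theorem~\ref{count}, they bound $Y$-surfaces $S_i$ with exactly $g$ marked points, all in $\{y\le L\}$. Let $M_i$ be the union of the interiors of $S_i$ and $\rho_ZS_i$ with the segments $X\cap\{|x|<R_i/2\}$ and $Z\cap\{|z|<h_i\}$.

The surface $\rho_ZS_i$ is also the image of $S_i$ under the half-turn about $X$, and it lies on the other side of $H$. By Schwarz reflection, $M_i$ is a smoothly embedded minimal surface, proper in balls that exhaust $\RR^3$. The quotient $M_i/\rho$ consists of two disks joined along an arc, so it is a disk. The involution $\rho$ has $2g+1$ fixed points on $M_i$, all in $\{|y|\le L\}$. In particular, $M_i$ has genus $g$.

Let $a=L+C_0$. Extend the function $f_i$ of theorem~\ref{sheets} by odd reflection across $\theta=-\pi/2$. On compact subsets of $\{r\ge a\}$, for large $i$, the surface $M_i$ consists of the multigraph of $f_i$ and its image under $\rho_Z$. A subsequence of the $f_i$ converges smoothly on $\{r>a\}\subset\Ct$ to a function $f$ with $f-\theta$ bounded. The limit sheets over a point have heights $f(r,\theta+k\pi)$, $k\in\mathbf Z$. No two of them agree on an open set, since by analyticity $f$ would then be periodic in $\theta$. So in $\{r>a\}$ the $M_i$ converge with multiplicity one.

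To bound area inside the cylinder, fix $z_0$ and let $\varphi=e^{-|z-z_0|/(2a)}$. On $S_i\cap\{r\le a\}$,
\[
\Div_{S_i}\bigl(\varphi\cdot(x,y,0)\bigr)\ge\varphi\Bigl(1-\frac r{2a}\Bigr)\ge\frac\varphi2.
\]
The boundary of $S_i\cap\{r\le a\}$ has uniformly bounded length in each horizontal slab of height $1$. By the divergence theorem,
\begin{equation}\label{linear}
\area\bigl(M_i\cap\{r\le a,\ |z-z_0|\le1\}\bigr)\le C,
\end{equation}
with $C$ independent of $i$ and $z_0$.

By theorem~\ref{A-interior}, a subsequence converges to a properly embedded, hence complete, minimal surface $M\supset X\cup Z$. By \eqref{linear} and the monotonicity formula, no component of $M$ stays in $\{r\le a\}$. So each component contains one of the two multigraphs, and with it a ray of $X$. Hence $M$ is connected and has multiplicity one, and the convergence is smooth everywhere.

Let $\BB$ be a large ball about $O$ whose boundary is transverse to $M$. For large $i$, the surfaces $M\cap\BB$ and $M_i\cap\BB$ are equivariantly diffeomorphic. Thus $\rho$ has exactly $2g+1$ fixed points on $M$. A simple closed curve in $(M_i\cap\BB)/\rho$ bounds a disk in $M_i/\rho$, and the preimage of that disk lies in $\BB$ by the convex hull property. Hence $M/\rho$ is simply connected. So $M$ is a double cover of the plane branched at $2g+1$ points, which means that it has genus $g$ and one end.

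Finally, $M_i\cap H\subset X\cup Z$. At a point of $M\cap H$ not on $X\cup Z$, the surface $M$ would therefore touch $H$ from one side. That would force $M=H$, which is impossible for $g\ge1$. \qed

\section*{\bf Part II: Keeping the Handles Near the Axis}

It remains to prove theorems~\ref{sheets} and~\ref{gap}. Section~\ref{graphs} shows that, away from the axis and the marked points, a $Y$-surface consists of two nearly horizontal sheets. Section~\ref{setup} states three propositions about the limiting behavior of the upper sheet and deduces theorem~\ref{gap}. They are proved in sections~\ref{barrier} and~\ref{forces}.

\section{The two sheets}\label{graphs}

\begin{proof}[Proof of theorem~\ref{sheets}]
Let $C_0$ be large, let $p\in S$ lie over $U$, and write $d=d(p)$. Let $\BB$ be the open ball of radius $d/100$ about $p$, and let $D$ be the component of $S\cap\BB$ that contains $p$. On $D$, the angle $\theta$ varies by less than $1/10$, so by lemma~\ref{confine} the height $z$ varies by less than $10$. The contour can meet $D$ only along the four radial segments of $A\cup\rho A$, which lie over $\theta=\pm\pi/2$ and $\theta=\pm h$.

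\smallskip
{\bf Step 1}: $D$ is simply connected.

Let $\gamma$ be a simple closed curve in the interior of $D$. Its image in the disk $S/\rho$, together with all the regions that the image encloses, is compact and connected. Let $K\subset S$ be the preimage of that set. If $K$ contains no marked point, then $\gamma$ is null-homotopic in $S$. It then bounds a disk in $S$, which lies in $D$ by the convex hull property.

Suppose instead that $K$ contains a marked point $q$. The frontier of $K$ lies in $\BB\cup\rho\BB$, so $|y-y(p)|\le d/100$ on $K$. We claim that $|p-q|\ge d/2$. If $|\theta(p)|\le\pi$, this follows from the definition of $d$. Otherwise $|\theta|$ takes the value $\pi/2$ on the connected set $K/\rho$. Then $y$ vanishes somewhere on $K$, so $|q|\le d/50$, whereas $|p|\ge d$. This proves the claim.

Let $\ee$ be the unit vector in the direction of $(x(p),0,z(p))$. By the claim and the bound on $|y(q)-y(p)|$, the $\rho$-invariant polynomial
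\[
P(\mathbf x)=|\mathbf x-q|^2-2\bigl((\mathbf x-q)\cdot\ee\bigr)^2
\]
is negative on $\BB\cup\rho\BB$. But $P$ is subharmonic on $K$ and $P(q)=0$, a contradiction.

\smallskip
{\bf Step 2}: $D$ meets at most one of the four segments.

Otherwise $h<\pi/2+1/10$, so that $S\subset\{|z|<4\}$, and by symmetry we may assume that an arc $\gamma\subset D$ joins the segment of $A$ over $\theta=h$ to the segment of $\rho A$ over $\theta=\pi/2$. The image of $\gamma$ is a crosscut of the disk $S/\rho$, with one endpoint on each of the two radial segments of the image of $A$. Let $S'$ be the preimage of the side adjacent to the arc of $A$ between those endpoints. Then $\partial S'$ consists of that arc, of $\gamma$, and of their images under $\rho$. It misses $\{|x|\le30,\ y\le R/2\}$, contrary to lemma~\ref{link}(2).

\smallskip
{\bf Step 3}: Near $p$, the surface is a graph satisfying \eqref{decay}.

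If $D$ meets a segment within distance $d/1000$ of $p$, extend $D$ by Schwarz reflection in that segment. The result is an embedded disk, because the reflection exchanges the sides of $H$ (for a crossed contour) or of $\{y=0\}$ (for a smooth one). So in every case, $p$ lies in an embedded minimal disk that has no boundary within distance $d/1000$ of $p$ and that lies in the slab $\{|z-z(p)|<20\}$.

By theorem~\ref{A-onesided}, the principal curvatures of this disk are at most $C/d$ within intrinsic distance $d/C$ of $p$. Since the slab is thin compared with $d$, a neighborhood of $p$ is a graph, with gradient at most $1$, over a horizontal disk of radius comparable to $d$. Its height varies by at most $40$, so interior estimates give \eqref{decay}.

\smallskip
{\bf Step 4}: There are exactly two sheets over $U\cap\{|\theta|<\pi/2\}$.

By step 3, the number of sheets over a point of $U$ is locally constant, except that each of the four segments changes it by one. The region $U\cap\{|\theta|<\pi/2\}$ is connected, because $d$ is nondecreasing in $|\theta|$ and the curve $r=R/4$ lies in $U$. There are no sheets where $|\theta|>h$. Hence there is one sheet where $\pi/2<|\theta|<h$, and there are zero or two where $|\theta|<\pi/2$. Lemma~\ref{link}(1) rules out zero.

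Since $S$ is embedded, the two sheets are graphs, one above the other, and $\rho$ exchanges them. No point of $S$ over $\theta=\pi/2$ lies below the segment of $\rho A$, so it is the lower sheet that ends on that segment. The upper sheet therefore begins on the segment of $A$ over $\theta=-\pi/2$ and continues to the segment of $A$ over $\theta=h$. It is the graph of $f$.
\end{proof}

\section{The setup for theorem~\ref{gap}}\label{setup}

Suppose theorem~\ref{gap} is false. Then there is a sequence of $Y$-surfaces $S$, each with at most $g$ marked points, whose outermost marked points are $(0,L,0)$, where $L\to\infty$ and $R\ge L^2$. We omit the index of the sequence, and $C$ denotes constants independent of it. Let
\[
\ell=\log L,\qquad w=s+i\theta=\log(\zeta/L),\qquad u=\lambda\theta+\frac\pi2-f,
\]
where $f$ is given by theorem~\ref{sheets}. Then $|u|\le2\pi$, and $u=0$ on the lines $\theta=-\pi/2$ and $\theta=h$.

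The marked points are at real values $w=s_k\le0$. Passing to a subsequence, we may assume that their number is constant, that each $s_k$ converges in $[-\infty,0]$, and that $h\to h_\infty\in[\pi/2,\infty]$. Let
\[
\sigma_1<\dots<\sigma_m=0
\]
be the distinct finite limits of the $s_k$. Let $T=\{-\pi/2<\theta<h_\infty\}$, a strip or a half-plane. Let $G$ be the Green's function of $T$ with pole at $0$, normalized so that $G+\log|w|$ is harmonic.

\begin{proposition}\label{harmonic}
Along a subsequence, $\ell u$ converges in $C^1$ on compact subsets of $T\setminus\{\sigma_1,\dots,\sigma_m\}$ to a function of the form
\[
\tilde u=c_0\Bigl(\theta+\frac\pi2\Bigr)+\sum_{j=1}^mc_j\,G(w-\sigma_j),\qquad c_j\in\RR.
\]
\end{proposition}

Let $b_j$ be the $s$-derivative at $\sigma_j$ of the regular part $\tilde u+c_j\log|w-\sigma_j|$.

\begin{proposition}\label{balance}
For $1\le j\le m$, we have $c_jb_j+\frac12c_j^2=0$.
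\end{proposition}

\begin{proposition}\label{positive}
$c_m>0$.
\end{proposition}

Proposition~\ref{balance} says that there is no net force in the $y$-direction on the $j$th cluster of handles. The term $c_jb_j$ is the pull of the other clusters, and $\frac12c_j^2$ is a push away from the axis. The pulls cancel in pairs, and nothing is left to offset the pushes.

\begin{proof}[Proof of theorem~\ref{gap}]
The function $G$ is even in $s$. Hence $b_j=\sum_{k\ne j}c_k\,G_s(\sigma_j-\sigma_k)$, where $1\le k\le m$ and $G_s$ is odd. It follows that $\sum_{j=1}^mc_jb_j=0$. By proposition~\ref{balance}, $\sum_{j=1}^mc_j^2=0$. This contradicts proposition~\ref{positive}.
\end{proof}

\section{A barrier}\label{barrier}

\begin{proof}[Proof of proposition~\ref{harmonic}]
Let $T'$ be the rectangle $\{|s|\le\ell/2,\ -\pi/2\le\theta\le h\}$ with the disks $\{|w-s_k|<L^{-1/8}\}$ removed. On $T'$ we have $L^{1/2}\le r\le L^{3/2}$ and $d\ge rL^{-1/8}/C$, so $T'\subset U$ for large $L$. By the minimal surface equation and \eqref{decay},
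\[
|\Delta_wu|=r^2|\Delta f|\le r^2|Df|^2|D^2f|\le Cr^2d^{-4}\le CL^{-1/2}\quad\text{on }T'.
\]
The functions
\[
G_0(w)=\log\Bigl|\frac{w+i\pi}w\Bigr|,\qquad
E(w)=\arctan\frac{\theta+\pi/2}{\ell/2+s}+\arctan\frac{\theta+\pi/2}{\ell/2-s}
\]
are harmonic and nonnegative for $\theta>-\pi/2$ (with $w\ne0$ and $|s|<\ell/2$, respectively). We have $G_0\ge\ell/8$ on the circle $|w|=L^{-1/8}$, and $E\ge\pi/2$ on the vertical sides of the rectangle. Since $|u|\le2\pi$ and $u$ vanishes on the horizontal sides, the maximum principle gives
\[
|u|\le C\Bigl(E+\frac1\ell\sum_kG_0(w-s_k)+L^{-1/2}(\ell^2-s^2)\Bigr)\quad\text{on }T'.
\]

Now $\ell E\to4(\theta+\pi/2)$ locally uniformly, and $G_0(w-s_k)\to0$ if $s_k\to-\infty$. So $\ell u$ is locally bounded away from the $\sigma_j$, and its Laplacian tends to $0$. By interior and boundary estimates, a subsequence converges locally in $C^1$ to a harmonic function $\tilde u$ that vanishes on $\partial T$ and satisfies
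\[
|\tilde u|\le C\Bigl(\theta+\frac\pi2\Bigr)+C\sum_jG_0(w-\sigma_j).
\]
Its singularities are thus at most logarithmic. For suitable $c_j$, the function $\tilde u-\sum_{j=1}^mc_jG(w-\sigma_j)$ is harmonic on $T$, vanishes on $\partial T$, and is $O(1+|\theta|)$. By reflection and Liouville's theorem, it is a multiple of $\theta+\pi/2$.
\end{proof}

\section{The flux through a cluster}\label{forces}

Let $\eps=1/L$ and dilate $\RR^3$ by $\eps$, so that from now on $\zeta=e^w$. Fix $j$ and let $p=e^{\sigma_j}$. Let $D$ be a closed disk about $p$ that lies in $\{|\theta|<1/2\}$ and contains no other $e^{\sigma_k}$. Let $\Sigma$ be the part of $\eps S$ over $D$. It is a compact minimal surface on which $|z|\le C\eps$. Near its boundary it consists of the graphs of $\eps f^+$ and $\eps f^-$, where
\[
f^+(\zeta)=\lambda\theta+\frac\pi2-u(\zeta),\qquad f^-(\zeta)=\lambda\theta-\frac\pi2+u(\bar\zeta).
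\]
By \eqref{decay}, the functions $f^\pm$ are bounded in $C^1$ near $\partial D$. We need no information about the shape of $\Sigma$ elsewhere.

Let $\nn$ be the outer unit normal of $D$, and let $\oint$ denote integration over $\partial D$ with respect to arclength. On the graph of $\eps f^\pm$, with $W=(1+\eps^2|Df^\pm|^2)^{1/2}$, the outward flux of the surface gradient of a function $k(x,y)$ per unit length of $\partial D$ is
\begin{equation}\label{conormal}
W\,\partial_\nn k-\frac{\eps^2}W\,(Df^\pm\cdot Dk)\,\partial_\nn f^\pm.
\end{equation}
For the height function $z$, this flux is $\eps W^{-1}\partial_\nn f^\pm$.

\begin{proof}[Proof of proposition~\ref{balance}]
Consider the symmetric bilinear form
\[
Q(\varphi,\psi)=\oint\bigl((D\varphi\cdot D\psi)(\nn\cdot\ee_2)-\varphi_y\,\partial_\nn\psi-\psi_y\,\partial_\nn\varphi\bigr).
\]
The first and third terms combine to give $\varphi_x$ times a tangential derivative of $\psi$. So if $\varphi$ is harmonic, integration by parts along $\partial D$ gives
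\begin{equation}\label{green}
Q(\varphi,\psi)=\oint\bigl(\psi\,\partial_\nn\varphi_y-\varphi_y\,\partial_\nn\psi\bigr).
\end{equation}
In particular, $Q(\varphi,\varphi)=0$ if $\varphi$ is harmonic on all of $D$, as $\theta$ is.

The function $y$ is harmonic on $\Sigma$, so its total flux is zero. Expanding \eqref{conormal} with $k=y$, we find that this flux is $\frac12\eps^2\sum_\pm Q(f^\pm,f^\pm)+O(\eps^4)$. Thus
\begin{equation}\label{first}
Q(f^+,f^+)+Q(f^-,f^-)=O(\eps^2).
\end{equation}

Next let $k=\theta_y$. As a function on $D\times\RR$, it is harmonic and independent of $z$. If $\nu$ is the unit normal of $\Sigma$, then its horizontal part has length $|\nabla z|$, so
\[
|\Delta_\Sigma k|=|D^2k(\nu,\nu)|\le C|\nabla z|^2.
\]
With $\eta$ the conormal, $\int_\Sigma|\nabla z|^2=\int_{\partial\Sigma}z\,\partial_\eta z=O(\eps^2)$. Therefore
\[
\int_{\partial\Sigma}(z\,\partial_\eta k-k\,\partial_\eta z)=\int_\Sigma z\,\Delta_\Sigma k=O(\eps^3).
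\]
By \eqref{conormal} and \eqref{green}, the left side is $\eps\sum_\pm Q(\theta,f^\pm)+O(\eps^3)$. Thus
\begin{equation}\label{second}
Q(\theta,f^+)+Q(\theta,f^-)=O(\eps^2).
\end{equation}

Together, \eqref{first} and \eqref{second} give $\sum_\pm Q(f^\pm-\lambda\theta,f^\pm-\lambda\theta)=O(\eps^2)$. Both terms of this sum equal $Q(u,u)$, since $Q$ is invariant under $\zeta\mapsto\bar\zeta$. Multiplying by $\ell^2$ and passing to the limit, we get $Q(\tilde u,\tilde u)=0$.

To evaluate this, write $\tilde u=\varphi-c_j\Lambda$, where $\Lambda=\log|\zeta-p|$ and $\varphi$ is harmonic on $D$. Directly from the definition, $Q(\Lambda,\Lambda)=0$. By \eqref{green}, $Q(\varphi,\Lambda)=-2\pi\varphi_y(p)$. Hence $c_j\varphi_y(p)=0$. Finally,
\[
\frac{w-\sigma_j}{\zeta-p}=\frac1p\Bigl(1-\frac{\zeta-p}{2p}+\cdots\Bigr),
\]
so $p\,\varphi_y(p)=b_j+c_j/2$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{positive}]
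Take $j=m$, so that $\Sigma$ contains the point $(0,1,0)$. Since $u\to0$ on $\partial D$, we have $f^+>1$ and $f^-<-1$ there. So for almost every $t\in(-\eps,\eps)$, the integral of $|\nabla z|$ over $\Sigma\cap\{z=t\}$ equals the flux $\Phi$ of $z$ through the upper boundary curve:
\[
\Phi=\eps\oint\partial_\nn f^++O(\eps^3)=\frac\eps\ell\bigl(2\pi c_m+o(1)\bigr).
\]
For $0<t<\eps$, let $\alpha(t)$ be the area of $\Sigma\cap\{|z|\le t\}$. By the isoperimetric inequality, the Cauchy--Schwarz inequality and the coarea formula, for almost every $t$,
\[
\alpha(t)\le C\operatorname{length}(\Sigma\cap\{|z|=t\})^2\le2C\,\Phi\,\alpha'(t).
\]
Integrating from $\eps/2$ to $\eps$ gives
\[
\eps\le C\,\Phi\,\log\frac{\alpha(\eps)}{\alpha(\eps/2)}.
\]
Now $\alpha(\eps)\le\area(\Sigma)\le C$ by the isoperimetric inequality, and $\alpha(\eps/2)\ge\pi\eps^2/4$ by monotonicity at $(0,1,0)$. Hence $\eps\le C\,\Phi\,\ell$, and so $c_m>0$.
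\end{proof}

This completes the proof of theorem~\ref{gap}, and with it that of theorem~\ref{main}.

\appendix
\section{Auxiliary results}

We have used the maximum principle, Schwarz reflection, the monotonicity formula and elliptic estimates \cite{GT} in their standard forms. The isoperimetric inequality is the statement that $\area(\Sigma)\le C\operatorname{length}(\partial\Sigma)^2$ for every compact minimal surface $\Sigma\subset\RR^3$, with $C$ an absolute constant \cite{MS}. The other results we have quoted are the following.

\begin{theorem}[White {\cite[theorem~1.1]{W18}}]\label{A-interior}
Let $M_i$ be properly embedded minimal surfaces in an open subset of $\RR^3$, with area and genus uniformly bounded on compact sets. Then a subsequence converges to a smooth, properly embedded minimal surface. The convergence is smooth, with some multiplicity, away from a discrete set, and it is smooth everywhere on each component of multiplicity one.
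\end{theorem}

\begin{theorem}[{\cite[theorem~2]{W87}, \cite[appendix]{W18}}]\label{A-removal}
If a minimal surface is properly embedded in a punctured ball and has finite area and finite total curvature, then its closure in the ball is a smoothly embedded minimal surface.
\end{theorem}

\begin{theorem}[White \cite{W87}, Allard \cite{Al}]\label{A-boundary}
Let $M_i$ be minimal surfaces with boundary, properly embedded in an open subset of $\RR^3$, with uniformly bounded area and total curvature. Suppose their boundaries converge smoothly to a smoothly embedded curve $\Gamma$.
\begin{enumerate}[\upshape(1)]
\item A subsequence converges smoothly, up to the boundary and possibly with several sheets, away from finitely many points. At each of those points a definite amount of total curvature concentrates.
\item At each point of $\Gamma$, the limit has finite density and its blow-ups are cones. If the density is $1/2$, then the convergence is smooth near that point.
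\end{enumerate}
\end{theorem}

Here (1) comes from the curvature estimate for surfaces of small total curvature, and (2) from Allard's boundary monotonicity formula and boundary regularity theorem.

\begin{theorem}[Colding--Minicozzi {\cite[theorem~0.2]{CM}}]\label{A-onesided}
There is an $\eps_0>0$ with the following property. Let $\Sigma\subset\BB(0,2r_0)\cap\{z>0\}$ be an embedded minimal disk with $\partial\Sigma\subset\partial\BB(0,2r_0)$. Then the second fundamental form has norm at most $1/r_0$ on each component of $\Sigma\cap\BB(0,r_0)$ that meets $\BB(0,\eps_0r_0)$.
\end{theorem}

\begin{theorem}[Schoen {\cite[theorem~1]{Sc}}]\label{A-schoen}
Let $W$ be a smooth, bounded, convex domain in the $xz$-plane. Let $\Sigma$ be a compact minimal surface whose boundary $\Gamma$ is smooth and projects into $\partial W$, and whose interior projects into $W$. Suppose that $\Gamma\cap\{y\le c\}$ is a graph of bounded slope over a subset of the $xz$-plane. Suppose also that $2c-y\le y'$ whenever $(x,y,z)$ and $(x,y',z)$ are points of $\Gamma$ with $y\le c\le y'$. Then $\Sigma\cap\{y\le c\}$ is a graph over a subset of the $xz$-plane.
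\end{theorem}

\end{document}
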